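\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Exact Conductance of a Chain of Chaotic Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean and the variance of the conductance of $k$ ergodic cavities in
series are calculated exactly in the circular orthogonal ensemble.
Whereas earlier treatments of this system give the leading interference
corrections, the present formulas hold for every $k$ and for any numbers
of channels in the leads, including the localized regime. For example,
with $K=k+1$ leads of $N$ channels each, the mean conductance is
$\frac NK-\frac13(1-K^{-2})+\frac{K}{45N}(1-K^{-2})(1+11K^{-2})
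+O(K^2/N^2)$, uniformly in $K\ll N$. For $K\gg N$ it decays as $K^{-3/2}$
times the $K$th power of
$\Gamma(\frac{N+1}2)^2/[\Gamma(\frac N2)\Gamma(\frac N2+1)]$.
\end{abstract}

\maketitle

Phase--coherent conductors in series do not obey Ohm's law. Interference
between time--reversed paths lowers the mean conductance by a fraction of
$2e^2/h$, an effect known as Weak Localization (WL), and the conductance
varies by a similar amount from sample to sample. Once the resistance
reaches $h/e^2$ these effects cease to be small, and the electrons
localize \cite{RMP}. A simple ballistic system which covers this whole
range is a chain of $k$ chaotic cavities. For a chain joined by equal and
wide leads, Argaman \cite{Arg} obtained from the semiclassical Kubo
formula the WL correction
\begin{equation}\label{Arg}
\Delta g=-\frac13\left(1-\frac1{(k+1)^2}\right),
\end{equation}
in units of $2e^2/h$. His derivation relies on the conjecture that
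corrections to the propagators drop out, and it provides no estimate of
the error.

For one cavity the semiclassical series has since been summed \cite{RS},
in agreement with the exact result of Random Matrix Theory (RMT)
\cite{COE}. For several cavities, the leading interference corrections are
known for general contacts and networks \cite{net}, and for the related
chain of Ref.~\cite{IWZ}. These are expansions about the classical limit.
Non--perturbative results concern mainly diffusive wires. Zirnbauer solved
the wire with infinitely many channels by Fourier analysis on a superspace
\cite{Zirn,MMZ}. When time reversal symmetry is broken, a determinantal
structure also allows for finite channel numbers \cite{Frahm,Mac}, and for
products of more general invariant transfer matrices \cite{WW}. We are not
aware of a corresponding solution for the chain of cavities. Even for two
cavities without time reversal symmetry, a recent treatment \cite{DKB}
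uses a Brownian motion model whose parameter must be calibrated separately
for each observable.

The time reversal invariant chain will be solved here. The $k$ cavities
are connected to each other and to two reservoirs by ideal leads with
$N_0,\dots,N_k$ channels. Ergodicity is taken in its RMT sense: the
scattering matrices of the cavities are independent, and the $j$th is
drawn from the Circular Orthogonal Ensemble (COE) of size $N_{j-1}+N_j$.
The temperature is zero and there is no dephasing. No further
approximation is made. We write
\[
n=\min_jN_j\,,\qquad s=\sum_{j=0}^k\frac1{N_j}\,,\qquad
g=\sum_{i=1}^nT_i\,,
\]
where the $T_i$ are the transmission eigenvalues of the chain, so that $s$
is its classical resistance. We first show that the average of a spherical
function of the $T_i$ factorizes over the leads. The main step is then an
expansion of $g$ in spherical functions which involves only three quantum
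numbers, however large $n$ may be.

Call the list of nonzero transmission eigenvalues of a two--terminal
conductor its \emph{type}. By the polar decomposition \cite{RMP}, unitary
changes of basis on the two sides reduce the scattering matrix to a
$2\times2$ block for each of these eigenvalues, together with some totally
reflected channels. Now join two conductors through a cavity \cite{inv}.
The inner changes of basis are absorbed by the COE, and the outer ones do
not affect the transmission eigenvalues. The totally reflected channels
may be discarded, because closing some channels of a COE matrix leaves a
smaller COE matrix (the result is symmetric and unitary, and its
distribution is invariant under $S\to USU^T$). The distribution of the
resulting type therefore depends only on the two types $A$ and $B$, and we
denote it by $A*B$. This operation is commutative, since the system may be
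viewed from either end. It is associative, since $(A*B)*C$ and $A*(B*C)$
describe the same system. With $I_N$ denoting an ideal lead, the chain is
$I_{N_0}*\dots*I_{N_k}$. Its transmission statistics are thus independent
of the order of the leads, and we may take $N_0=n$.

For types with $n$ eigenvalues each, let $A\circ B$ denote the result of
joining them through a reflectionless $n$--channel section which applies a
Haar distributed $U\in U(n)$. Such a section can be inserted in front of a
cavity without changing the ensemble, so $A*C=A\circ(I_n*C)$. Hence
\begin{equation}\label{red}
I_n*I_{N_1}*\dots*I_{N_k}=(I_n*I_{N_1})\circ\dots\circ(I_n*I_{N_k})\,.
\end{equation}
Each factor $I_n*I_N$ is a single cavity, whose eigenvalues have the
density \cite{COE,RMP}
\begin{equation}\label{Jac}
\text{const}\times\prod_{i<j}|T_i-T_j|\,\prod_iT_i^{(N-n-1)/2}\,.
\end{equation}
Averages over this density, which makes sense for all real $N>n-1$, will
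be written $\av{\dots}_N$.

The reflection matrix $r$ of an $n$--channel conductor is a complex
symmetric matrix, and $r^\dagger r$ has the eigenvalues $R_i=1-T_i<1$.
Such matrices form the symmetric space $Sp(2n,\mathbb R)/U(n)$, on which
the transfer matrices act \cite{Huff}. We use its spherical functions
$\phi_\Lambda$, $\Lambda\in\mathbb C^n$, which depend on $r$ only through
the $T_i$ \cite{Helg}. They are entire in $\Lambda$, are unchanged by
permutations and sign changes of the $\Lambda_j$, and equal $1$ at $r=0$.
In our units $\phi_\rho\equiv1$ for $\rho=(\hf,1,\dots,\frac n2)$, and
$|\phi_\Lambda|\le1$ when $\operatorname{Re}\Lambda$ lies in the convex
hull of the signed permutations of $\rho$. Their functional equation
states that the average of $\phi_\Lambda$ over $A\circ B$ is
$\phi_\Lambda(A)\phi_\Lambda(B)$. In the same range of $\Lambda$, the
average over \Eq{Jac} is Berezin's integral \cite{Ber},
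\begin{equation}\label{Ber}
\av{\phi_\Lambda}_N=\tau_N(\Lambda)\equiv
\prod_{j=1}^n\frac{w_N(\Lambda_j)}{w_N(j/2)}\,,\qquad
w_N(z)=\Gamma\!\left(\tfrac{N+1}2+z\right)
\Gamma\!\left(\tfrac{N+1}2-z\right).
\end{equation}
For the chain, \Eq{red} then gives
\begin{equation}\label{fact}
\av{\phi_\Lambda}=\prod_{j=1}^k\tau_{N_j}(\Lambda)\,.
\end{equation}

This determines the joint distribution of the $T_i$, but it does not yet
give $\av g$. The function $g$ is not square integrable on the symmetric
space, so the usual $n$--fold inversion formula does not apply to it. We
will instead characterize $g$ through the Euler operator
$\cE=\sum_iR_i\,\partial/\partial R_i$, for which $\cE g=g-n$.

To find how $\cE$ acts on $\phi_\Lambda$, define
\[
q_l(\Lambda)=\sum_j\left(\rho_j^{2l}-\Lambda_j^{2l}\right),
\qquad \eps=q_1\,.
\]
In the variables $x_j=1/T_j$ one has $L\phi_\Lambda=-\eps\phi_\Lambda$,
where
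\begin{equation}\label{L}
L=\sum_j\left[x_j(x_j-1)\partial_j^2+(2x_j-1)\partial_j\right]
+\sum_{i\ne j}\frac{x_j(x_j-1)}{x_j-x_i}\,\partial_j
\end{equation}
is the radial Laplacian. There is also a known difference equation in
$\Lambda$ \cite{vDE},
\begin{equation}\label{Pieri}
\sum_j(x_j-1)\,\phi_\Lambda=\sum_zV_z\,(\phi_{\Lambda^z}-\phi_\Lambda)\,,
\qquad
V_z=\frac{2z+1}{8z}\prod_{i\ne j}
\frac{(z+\hf)^2-\Lambda_i^2}{z^2-\Lambda_i^2}\,.
\end{equation}
Here $z$ runs over the $2n$ numbers $\pm\Lambda_j$, and $\Lambda^z$ is
$\Lambda$ with the entry $\Lambda_j$ replaced by $z+1$. The $V_z$ are the
residues at $\zeta=z$ of
\[
\frac{2\zeta+1}{4\zeta+1}\prod_i
\frac{(\zeta+\hf)^2-\Lambda_i^2}{\zeta^2-\Lambda_i^2}\,.
\]
Its remaining residue, at $\zeta=-\frac14$, is $\frac18$, and its
coefficient of $1/\zeta$ at infinity is $\frac n2+\frac18$. Thus
$\sum_zV_z=n/2$, and \Eq{Pieri} reads
$X\phi_\Lambda=\sum_zV_z\phi_{\Lambda^z}$ with $X=\sum_j(x_j-\hf)$.
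From \Eq{L} one finds $LX=(n+1)X$, and hence
$L(Xf)-XLf=(n+1)Xf+2\cE f$. Since $\eps(\Lambda)-\eps(\Lambda^z)=2z+1$, it
follows that
\begin{equation}\label{D}
\cE\phi_\Lambda=\cD\phi_\Lambda\,,\qquad
(\cD p)(\Lambda)\equiv\sum_za_z\,p(\Lambda^z)\,,\qquad
a_z=\left(z-\tfrac n2\right)V_z\,.
\end{equation}
After the telescoping product for $\Lambda=\rho$ is factored out, the
$a_z$ are the residues at $\zeta=z$ of
\begin{equation}\label{H}
H(\zeta)=\frac{\zeta(2\zeta+n+1)}{4\zeta+1}\,
\frac{Q(\zeta+\hf)}{Q(\zeta)}\,,\qquad
Q(\zeta)=\prod_j\frac{\zeta^2-\Lambda_j^2}{\zeta^2-\rho_j^2}
=\exp\sum_{l\ge1}\frac{q_l}{l\,\zeta^{2l}}\,.
\end{equation}

We shall apply $\cD$ to polynomials $p$ in the $q_l$ without constant
term, giving $q_l$ the weight $l$. Setting $r=0$ in \Eq{D} shows that
$\sum_za_z=0$. Therefore $\cD p$ is the coefficient of $1/\zeta$ at
infinity of
\[
H(\zeta)\left[p\big(q_l+\zeta^{2l}-(\zeta+1)^{2l}\big)-p(q_l)\right],
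\]
minus the residue of the same function at $-\frac14$. This is again a
polynomial in the $q_l$, with coefficients of degree at most one in $n$.
It has no constant term, because $-\frac14$ is the only pole when $Q=1$.
Its part of highest weight comes from the product of $\zeta/2$,
$-\sum_lq_l\zeta^{-2l-1}$ and $-\sum_l2l\zeta^{2l-1}\partial p/\partial
q_l$, and equals $\sum_llq_l\,\partial p/\partial q_l$. So, for $p$ of
weight $d$,
\begin{equation}\label{tri}
\cD p=d\,p+\text{terms of weights }1,\dots,d-1\,.
\end{equation}
In particular $\cD\eps=\eps$.

Only a small set of $\Lambda$ will be needed. Let $\Lambda^{(0)}(z)$ be
$\rho$ with its entry $\hf$ replaced by $z$. For $1\le m\le n-1$, let
$\Lambda^{(m)}(z_1,z_2)$ be $\rho$ with its entries $\frac m2$ and
$\frac{m+1}2$ replaced by $z_1$ and $z_2$. Note that
$\Lambda^{(1)}(\pm1,z)$ is equivalent to $\Lambda^{(0)}(z)$. We take
$z=i\nu$ and $z_{1,2}=i\nu_{1,2}$ with positive $\nu$'s, so that
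$|\phi_\Lambda|\le1$ and \Eq{fact} applies. On these families
\begin{align}
m=0:&\quad \eps=\tfrac14+\nu^2,&
\tau_N&=\frac{w_N(i\nu)}{w_N(\hf)}\,,\nonumber\\
m\ge1:&\quad \eps=\tfrac{m^2+(m+1)^2}4+\nu_1^2+\nu_2^2,&
\tau_N&=\frac{w_N(i\nu_1)\,w_N(i\nu_2)}
{w_N(\frac m2)\,w_N(\frac{m+1}2)}\,,\label{tau}
\end{align}
while $q_2$ is $\frac1{16}-\nu^4$ and
$\frac{m^4+(m+1)^4}{16}-\nu_1^4-\nu_2^4$, respectively. None of these
expressions contains $n$. They make sense for all $m$, and for integer
$N\ge0$ the poles of the $\Gamma$ functions make $\tau_N$ vanish when
$m\ge N$. We give the families the positive measure
\begin{align}
m=0:&\quad d\mu=\frac{\pi\tanh^2\pi\nu}{\nu^2+\frac14}\,d\nu\,,
\nonumber\\
m\ge1:&\quad d\mu=\frac{m(m+1)(2m+1)}8\,
\frac{(\nu_1^2-\nu_2^2)\tanh\pi(\nu_1+\nu_2)\tanh\pi(\nu_1-\nu_2)}
{\prod_{i=1,2}\big(\nu_i^2+\frac{m^2}4\big)
\big(\nu_i^2+\frac{(m+1)^2}4\big)}\,d\nu_1d\nu_2\,,\label{mu}
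\end{align}
and let $\int d\mu$ include the sum over $m$. This measure is borrowed
from Zirnbauer's formula for the thick wire \cite{Zirn,MMZ}, whose quantum
numbers are $2m+1$ and $2(\nu_1\pm\nu_2)$. Its role at finite $n$ will be
established directly, without supersymmetry \cite{Ner}.

Define the smooth functions \cite{conv}
\[
f_p(r)=\int d\mu\;p(\Lambda)\,\tau_n(\Lambda)\,\phi_\Lambda(r)\,,
\]
and let $p'$ be the limit of $p/\eps$ along $\Lambda^{(0)}(z)$ as
$z\to\hf$. We claim that
\begin{equation}\label{key}
\cE f_p=f_{\cD p}-n\,p'\,.
\end{equation}
To prove this, we insert \Eq{D} into $\cE f_p$ and transfer each step
$\Lambda\to\Lambda^z$ from $\phi$ to $p$. Write $w=w_n$ and
$h_j(z)=z^2-j^2/4$, and let $W_m$ be the density of $\tau_n\,d\mu$ on the
$m$th family. In \Eq{H} we now have $Q=(\zeta^2-z^2)/h_1(\zeta)$ for
$m=0$, and
$Q=(\zeta^2-z_1^2)(\zeta^2-z_2^2)/[h_m(\zeta)h_{m+1}(\zeta)]$ for $m\ge1$.

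Consider first the steps of the real entries of $\Lambda$. The only
corresponding poles of $H$ are $\zeta=-\frac{m+2}2$, which takes $m$ to
$m+1$, and $\zeta=\frac{m-1}2$, which takes $m$ to $m-1$. For $m\ge1$
their residues are
\begin{align*}
u_m&=-\frac{(m+2)(n-m-1)}{2(2m+1)}
\prod_{i=1,2}\frac{h_{m+1}(z_i)}{h_{m+2}(z_i)}\,,&
d_m&=-\frac{(m-1)(n+m)}{2(2m+1)}
\prod_{i=1,2}\frac{h_m(z_i)}{h_{m-1}(z_i)}\,,
\end{align*}
with $u_{n-1}=d_1=0$. Using
$w(\frac m2+1)/w(\frac m2)=(n+1+m)/(n-1-m)$, one finds
$W_mu_m=W_{m+1}d_{m+1}$. These steps therefore contribute equally to
$\cE f_p$ and to $f_{\cD p}$. For $m=0$ there is a single step, from
$\Lambda^{(0)}(z)$ to $\Lambda^{(1)}(0,z)$, with coefficient
\begin{equation}\label{u0}
u_0=-\frac{n-1}4\,\frac{h_1(z)}{h_2(z)}\,.
\end{equation}
It has no partner so far.

Consider next the steps of an imaginary entry $z=i\nu$. For $m\ge1$ we
take this entry to be $z_1$, since $z_2$ contributes the same amount. The
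two signs combine into
$\int_{-\infty}^\infty d\nu\,\Omega_m(z)\,p(z)\,\phi(z+1)$, where only
the dependence on this entry is shown, and $\Omega_m=W_ma_z$. Explicitly,
\begin{align}
\Omega_0(z)&=\frac{\pi\,\kappa(z)\tan^2\pi z}{4\,w(\hf)\,h_1(z+\hf)}\,,
\nonumber\\
\Omega_m(z)&=\frac{m(m+1)(2m+1)\,w(z_2)}
{32\,w(\frac m2)w(\frac{m+1}2)\,h_m(z_2)h_{m+1}(z_2)}\nonumber\\
&\qquad\times\kappa(z)\,
\frac{\big[(z+\hf)^2-z_2^2\big]\tan\pi(z+z_2)\tan\pi(z-z_2)}
{h_m(z+\hf)\,h_{m+1}(z+\hf)}\,,\label{Om}
\end{align}
with $\kappa(z)=(z+\frac{n+1}2)w(z)
=\Gamma(\frac{n+3}2+z)\Gamma(\frac{n+1}2-z)$. Each $\Omega_m$ is invariant
under $z\to-1-z$, and decays exponentially in the imaginary direction. We
move the contour to $\operatorname{Re}z=-1$ and make this substitution.
As $p$ and $\phi$ are even, the result is
$\int d\nu\,\Omega_m(z)\,p(z+1)\,\phi(z)$, which is the corresponding term
of $f_{\cD p}$. It remains to collect the poles in
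$-1\le\operatorname{Re}z\le0$.

For $m\ge1$ the poles of the tangents are cancelled by the square bracket
in \Eq{Om}, and for $m\ge2$ there are no others. For $m=1$ there are
simple poles at $z=0$ and $z=-1$. They lie on the two contours, where the
pairing of $\pm\nu$ prescribes principal values, so each contributes
$\pi$ times its residue. Using $\kappa(0)=\frac{n-1}2w(1)$, the residues
of $\Omega_1$ are $\pm W_0u_0/2\pi$, evaluated at $z_2$. Including the
factor 2 for the two entries, these poles add
\[
\int_0^\infty d\nu\;W_0u_0\left[
p\big(\Lambda^{(1)}(0,z)\big)\,\phi_{\Lambda^{(0)}(z)}
-p\big(\Lambda^{(0)}(z)\big)\,\phi_{\Lambda^{(1)}(0,z)}\right].
\]
The second term cancels the unmatched step (\ref{u0}) in $\cE f_p$, and
the first supplies that step in $f_{\cD p}$. Finally, for $m=0$ the only
pole is at $z=-\hf$. There $\Omega_0\simeq-n/[2\pi(z+\hf)^2]$,
$p\simeq p'\,(z+\hf)$ and $\phi(z+1)\to\phi_\rho=1$, so that $2\pi$ times
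the residue is $-np'$. This proves \Eq{key}.

A smooth function of the $R_i$ with $\cE f=d\,f$ is a homogeneous
polynomial of degree $d$ \cite{hom}, so \Eq{key} determines $f_p$ up to a
few constants. To fix them we use \Eq{Ber} in the form
\begin{equation}\label{cont}
\av{f_p}_N=\int d\mu\;p\,\tau_n\tau_N\qquad(N>n-1)\,.
\end{equation}
The right hand side is analytic for $\operatorname{Re}N>-1$, and vanishes
at $N=0$. For polynomial $f_p$ the left hand side is a rational function
of $N$, given by the matrix beta integral \cite{Con}. Write $e_2$ for the
second elementary symmetric function. Divided by their values at $R=1$,
the polynomials $\tr R$, $(\tr R)^2+2\tr R^2$ and $e_2(R)$ have the
averages
\begin{equation}\label{beta}
\gamma\,,\qquad\gamma\,\frac{n+3}{n+N+3}\,,\qquad\gamma\,\frac n{n+N}\,,
\qquad\text{with}\quad\gamma=\frac{n+1}{n+N+1}\,,
\end{equation}
and $\av{e_2(T)}_N=\binom n2N(N-1)/[(n+N)(n+N+1)]$.

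For $p=\eps$, \Eq{key} gives $f_\eps=n+c\tr R$, and the condition at $N=0$
gives $c=-1$. Thus $f_\eps=g$. Applying $-L$, we also obtain
$f_{\eps^2}=-Lg=g^2-e_2(T)$.

To isolate $e_2(T)$, take $\chi=2q_2+2\eps^2-\eps$. It vanishes
identically on the family $m=0$, so that $\chi'=0$, and it equals
$-4h_2(z)$ at $\Lambda^{(1)}(0,z)$. For $n=1$ both $f_\chi$ and $e_2$ are
zero. For $n\ge2$, \Eq{tri} shows that $\cD\chi-2\chi$ is a multiple of
$\eps$, and evaluating it at $\Lambda^{(0)}(z)$ with \Eq{u0} gives
$-(n-1)\eps$. Hence $\cE f_\chi=2f_\chi-(n-1)g$. The function $e_2(T)$
obeys the same equation, so the difference is a combination of the two
quadratic polynomials in \Eq{beta}. Its continued average vanishes at
$N=0$. It also vanishes at $N=1$, because $\chi\tau_1=0$ on every family.
The two conditions are independent, since $(n+3)/(n+4)\ne n/(n+1)$, and
therefore $f_\chi=e_2(T)$.

We now average $f_\eps$, $f_{\eps^2}$ and $f_\chi$ over the chain with
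\Eq{fact}. The factor $\tau_n$ in $f_p$ supplies the missing lead $j=0$,
and we arrive at the main result,
\begin{subequations}\label{main}
\begin{align}
\av g&=\int d\mu\;\eps\,\prod_{j=0}^k\tau_{N_j}\,,\\
\av{g^2}&=\int d\mu\;(3\eps^2+2q_2-\eps)\,\prod_{j=0}^k\tau_{N_j}\,,\\
\Big\langle\sum_iT_i(1-T_i)\Big\rangle
&=\int d\mu\;(\eps^2+2q_2)\,\prod_{j=0}^k\tau_{N_j}\,,
\end{align}
\end{subequations}
where the last line is the shot noise. With Eqs.~(\ref{tau}) and
(\ref{mu}), each line consists of one single integral and $n-1$ double
integrals of elementary functions. These formulas hold for all $k\ge0$ and
all positive integers $N_j$, and they extend to leads containing barriers
\cite{bar}. For single--channel leads, for instance,
\[
\av g=\pi\int_0^\infty d\nu\,\tanh^2\pi\nu
\left(\frac{2\nu}{\sinh\pi\nu}\right)^{k+1}.
\]
For $k=1$ this gives the COE value $\frac13$, and the second line of
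\Eq{main} gives the COE value $\frac15$.

The consequences of \Eq{main} are most easily drawn from the product
formula for the $\Gamma$ function, which for $m<n$ gives
\begin{equation}\label{prod}
\Pi\equiv\prod_{j=0}^k\tau_{N_j}=\prod_\zeta\frac1{Q(\zeta)}\,,\qquad
\zeta=\frac{N_j+1}2+i\quad(0\le j\le k,\ \ i=0,1,2,\dots)\,.
\end{equation}
For $\zeta>\frac{m+1}2$ the function $Q$ is decreasing, and
$Q\ge1+\eps/\zeta^2$. Thus $0\le\tau_N<1$, and $\tau_N$ increases with
$N$. Since $\mu$ is positive, widening any lead always raises $\av g$, and
appending a cavity and a lead always lowers it. Furthermore, the sum
\[
t=\sum_\zeta\zeta^{-2}=\sum_{j=0}^k\psi'\!\left(\tfrac{N_j+1}2\right),
\]
with $\psi'$ the trigamma function, lies between $s$ and $2s$. Concavity
of the logarithm then gives the first of the bounds
\begin{equation}\label{bd}
\Pi\le\left(1+\frac\eps{\zeta_0^2}\right)^{-s\zeta_0^2}
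\quad\left(0<\zeta_0\le\tfrac{n+1}2\right),\qquad\quad
\int_{\eps\le E}\eps\,d\mu\le CE\quad(E\ge1)\,,
\end{equation}
where $C$ is an absolute constant. The second follows from the case $k=0$
of \Eq{main}, $\int\eps\,\tau_N\,d\mu=N$, because by \Eq{prod} $\tau_N$
is bounded below by a positive constant for $\eps\le N$ and large $N$.

If all $N_j\to\infty$ at fixed $s$, then $\Pi\to e^{-2s\eps}$, and \Eq{bd}
with a large fixed $\zeta_0$ justifies taking the limit under the
integral. For any profile of widths, $\av g$ therefore tends to
Zirnbauer's function \cite{Zirn}.

We turn to the metallic regime $s\ll1$, with $k$ and the widths otherwise
arbitrary. Here it is convenient to compare the chain with one ideal lead
of about the same resistance, whose moments $M[p]=\int p\,\tau_N\,d\mu$
are known exactly. Indeed, \Eq{key} with $n=N$ and $r=0$ reads
$M[\cD p]=Np'$. By \Eq{tri} and induction on the weight $d$, $M[p]$ is a
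polynomial in $N$ of degree at most $d$. The moments that we need follow
from $M[\eps p]=-Lf_p(0)$, together with
$-Lf(0)=\hf N(N+1)\,\partial f/\partial T_1|_{T=1}$ and
$f_{q_2}=\hf g-g^2+\frac32e_2(T)$:
\begin{equation}\label{M}
M[\eps]=N\,,\qquad M[\eps^2]=\hf N(N+1)\,,\qquad
M[\eps q_2]=-\tfrac14N(N+1)(N+2)\,.
\end{equation}

Fix an order $J$, and choose an integer $N=1/s+\theta$ with
$0\le\theta\le J+1$. All constants below depend on $J$ only. In the region
$\eps\le s^{-5/4}$, Eqs.~(\ref{H}) and (\ref{prod}) give
\begin{equation}\label{del}
\Pi=\tau_N\exp\Big(-\sum_{l\ge1}\frac{\delta_lq_l}l\Big)\,,\qquad
\delta_l=\sum_{j=0}^kZ_l(N_j)-Z_l(N)\,,
\end{equation}
where $Z_l(N)=\sum_{i\ge0}(i+\frac{N+1}2)^{-2l}\le(2/N)^{2l-1}$. By the
Euler--Maclaurin formula, $Z_l$ has an asymptotic expansion in odd powers
of $1/N$, with $Z_1=2/N-2/(3N^3)+\dots$ and $Z_2=8/(3N^3)+\dots$\,.
Hence $\delta_1=O(s^2)$ and $|\delta_l|\le(Cs)^{2l-1}$, while
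$|q_l|\le\eps^l$.

Multiply $\delta_1$ by a parameter $\lambda$, and each other $\delta_l$ by
$\lambda^{l-1}$. The exponent in \Eq{del} then stays bounded for
$|\lambda|\le c/[s(1+s\eps)^2]$ with a suitable $c>0$, and for small $s$
this radius exceeds 2 throughout the region. By Cauchy's estimate, the
Taylor polynomial of degree $J$ reproduces the exponential at $\lambda=1$
up to $O\big(s^{J+1}(1+s\eps)^{2J+2}\big)$. We now use \Eq{bd} with
$\zeta_0=1/(2s)$, both for the chain and for the single lead. It shows
that this error contributes $O(s^J)$ to $\av g$. It also shows that the
region $\eps>s^{-5/4}$ contributes less than any power of $s$, to the
exact and to the truncated integral alike. Up to $O(s^J)$, $\av g$ is thus
a fixed finite combination of terms
$\delta_{l_1}\cdots\delta_{l_b}\,M[\eps\,q_{l_1}\cdots q_{l_b}]$.

Each such term is $1/s$ times a series in $s$ and $\theta s$, whose
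coefficients are polynomials in the bounded parameters
\[
b_l=1-\sum_{j=0}^k(sN_j)^{-l}\,,\qquad l=3,5,\dots\;.
\]
To the stated accuracy the combination is therefore a polynomial in
$\theta$ of degree at most $J$. It equals $\av g+O(s^J)$ for $J+1$
consecutive integers $N$, and so by Lagrange interpolation also at
$\theta=0$. This proves that
\begin{equation}\label{all}
\av g=\sum_{i=0}^Js^{i-1}G_i(b_3,b_5,\dots)+O(s^J)
\end{equation}
for every $J$, with universal polynomials $G_i$ which can be computed
recursively, and with an error uniform in $k$ and in all the widths.

At $\theta=0$ we have $\delta_1=\frac23b_3s^3+O(s^5)$ and
$\delta_2=-\frac83b_3s^3+O(s^5)$, and $\delta_3$ begins with a multiple of
$b_5s^5$. By \Eq{M}, the terms linear in $\delta_1$ and $\delta_2$ give
$-\frac13b_3-\frac43b_3s$. The only other contributions of order $s$ come
from $\delta_3$ and $\delta_2^2$, and have the form
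$s(c_1b_5+c_2b_3^2)$ with universal $c_1$ and $c_2$. These two numbers are
fixed by the single cavity, for which \Eq{beta} gives
$\av g=1/(s+\eta s^2)$ with $\eta=N_0N_1/(N_0+N_1)^2$. Since there
$b_3=3\eta$ and $b_5=5\eta-5\eta^2$, we find $c_1=\frac45$ and
$c_2=\frac59$. Hence
\begin{equation}\label{two}
\av g=\frac1s-\frac{b_3}3
+s\left(-\frac43\,b_3+\frac45\,b_5+\frac59\,b_3^2\right)+O(s^2)\,.
\end{equation}
For equal leads, with $K=k+1$, this is
\begin{equation}\label{eq}
\av g=\frac NK-\frac13\left(1-\frac1{K^2}\right)
+\frac K{45N}\left(1-\frac1{K^2}\right)\left(1+\frac{11}{K^2}\right)
+O\!\left(\frac{K^2}{N^2}\right).
\end{equation}
The second term is \Eq{Arg}, which is thereby established for all
$k\ll N$, and the third term is its leading error. For $K\to\infty$ the
third term becomes $s/45$, in agreement with the expansion for a diffusive
wire \cite{MMZ}.

In the opposite regime $s\gg1$, let $\Pi_0$ be the value of $\Pi$ at
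$m=0$, $\nu=0$. All the $\zeta$ in \Eq{prod} are at least 1. On the family
$m=0$, the ratio $\Pi/\Pi_0=\prod_\zeta(1+\nu^2/\zeta^2)^{-1}$ therefore
lies between $e^{-t\nu^2}$ and $(1+\nu^2)^{-t}$. Integrated against
$\pi\tanh^2\pi\nu$, both bounds give
$\frac14\pi^{7/2}t^{-3/2}[1+O(1/t)]$. On the other families
$\eps\ge\frac54$, and
$Q(\zeta)(1-\frac1{4\zeta^2})\ge1+(\eps-\frac14)/\zeta^2$ implies
$\Pi/\Pi_0\le(\eps+\frac34)^{-t}$. By \Eq{bd} they contribute only
$O(2^{-t})\,\Pi_0$. Thus, again uniformly in the widths,
\begin{equation}\label{loc}
\av g=\frac{\pi^{7/2}}{4\,t^{3/2}}\;\prod_{j=0}^k
\frac{\Gamma\big(\frac{N_j+1}2\big)^2}
{\Gamma\big(\frac{N_j}2\big)\,\Gamma\big(\frac{N_j}2+1\big)}\;
\left[1+O\!\left(\frac1s\right)\right].
\end{equation}
The decay factor per lead is $2/\pi$ for one channel and $\pi/4$ for two.
It approaches the thick wire value $e^{-1/2N}$ only for wide leads.

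In experiments WL is measured against the conductance in a magnetic field,
so we also give the result for the circular unitary ensemble. This case is
much simpler. Equations (\ref{red}), (\ref{Ber}) and (\ref{fact}) hold on
the space $U(n,n)/[U(n)\times U(n)]$, with $j/2$ replaced by
$\rho_j=j-\hf$ and with $w_N(z)=\Gamma(N+\hf+z)\Gamma(N+\hf-z)$
\cite{Ber}. The spherical functions are a constant times
$\det[P_{\Lambda_j-1/2}(y_i)]/[\Delta(y)\Delta(\Lambda^2)]$, where
$y_i=2/T_i-1$, $P$ is the Legendre function and $\Delta$ is the
Vandermonde product \cite{BK}. Multiplying $\det[P_m(y_i)]_{0\le m<n}$ by
$g=\sum_i2/(1+y_i)$ gives a sum of $n$ determinants, in each of which one
$P_m$ is replaced by $2P_m/(1+y)$. Up to polynomials of lower degree,
which drop out, this function is the Mehler--Fock integral
\[
\frac{2(-1)^m}{1+y}=2\pi(-1)^m\int_0^\infty d\nu\,
\frac{\nu\tanh\pi\nu}{\cosh\pi\nu}\,P_{i\nu-1/2}(y)\,.
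\]
If $\Lambda$ is $\rho$ with $m+\hf$ replaced by $i\nu$, then
$\Delta(\Lambda^2)/\Delta(\rho^2)=(-1)^m(2m+1)\,\tau_n\cosh\pi\nu/
\{\pi[\nu^2+(m+\hf)^2]\}$. Averaging as before,
\begin{equation}\label{CUE}
\av g_{\rm CUE}=\sum_{m=0}^{n-1}\int_0^\infty d\nu\,
\frac{2(2m+1)\,\nu\tanh\pi\nu}{\nu^2+(m+\hf)^2}\,
\prod_{j=0}^k\frac{|\Gamma(N_j+\hf+i\nu)|^2}
{\Gamma(N_j-m)\,\Gamma(N_j+m+1)}\,.
\end{equation}
The weight, together with one factor of the product, is that of Frahm's
formula for a wire \cite{Frahm}. The difference between Eqs.~(\ref{CUE})
and (\ref{main}a) is the exact change in the mean conductance when time
reversal symmetry is fully broken.

These results describe cavities which are ergodic in the sense of RMT. For
such chains they confirm the outcome of the conjecture of Ref.~\cite{Arg},
and they supply all the terms which that calculation omits. They do not
prove the semiclassical formula for an individual potential, and they do
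not include a finite Ehrenfest time. Networks with loops, to which
\Eq{red} does not apply, and intermediate magnetic fields also remain
open.

\begin{thebibliography}{99}
\bibitem{inv} The composition requires inverting matrices $1-r'S'$, with
$r'$ a reflection matrix and $S'$ a block of an independent COE matrix.
This is possible with probability one, since $\det(1-\xi r'S')$ is a
nonzero polynomial in $\xi$ and the COE is invariant under multiplication
by a phase.
\bibitem{conv} By Harish-Chandra's integral formula \cite{Helg},
$\phi_\Lambda$ and its derivatives in $r$ grow at most polynomially in
$\operatorname{Im}\Lambda$, for bounded $\operatorname{Re}\Lambda$ and $r$
in a compact set. The factor $\tau_n$ decays exponentially in the $\nu$'s
and restricts $m$ to finitely many values. This justifies differentiating
under the integral and shifting the contours.
\bibitem{hom} Smoothness is meant in $r$. The operator $2\cE$ generates
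real dilations of $r$, so Taylor's theorem at $r=0$ makes $f$ a
homogeneous polynomial of degree $2d$ in $r$ and $r^*$. On real diagonal
$r$ it is even and symmetric in the entries, and hence a polynomial in the
$R_i$.
\bibitem{bar} Suppose that some leads are replaced by contacts $C$ with
exactly $n$ nonzero transmission eigenvalues each, the remaining ideal
leads having $N_j\ge n$. Since $I_n*C=C\circ(I_n*I_n)$, the same
derivation gives \Eq{main} with the factor $\tau_n\,\phi_\Lambda(C)$ for
each such contact.
\end{thebibliography}

\end{document}
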